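\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\Kr}{\operatorname{Kr}}
\newcommand{\hd}{\mathbf{l}}

\begin{document}
\title{The Construction of Efficient Optimal Universal Coding of Integers
over Every Code Alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A universal coding of integers (UCI) is a prefix code whose average length is
at most a constant times $\max\{1,H(P)\}$ for every decreasing distribution
$P$. Let $C_D^*$ be the best possible constant when the code alphabet has $D$
letters. Yan and Han gave an efficient binary code with constant $2.0386$.
Yan, Han and Zheng then characterized $C_2^*=2.000124757\cdots$ and gave a
theoretical construction of an optimal binary code, which presupposes the value
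of $C_2^*$. In this paper, we characterize $C_D^*$ for every $D\geq2$ and prove
that it is attained exactly by a code that can be encoded and decoded in
polynomial time. The number $C_D^*$ is itself computable in polynomial time,
and every larger constant is achieved by an asymptotically optimal code.
Finally, we prove that $C_D^*-2\sim\kappa D^{-e^2}/\ln D$ as $D\to\infty$,
with an explicit constant $\kappa\approx8.35$.
\end{abstract}

\section{Introduction}\label{sec_intro}
For a source with known probabilities, Huffman's algorithm~\cite{H52} finds the
best prefix code. Elias~\cite{Elias75} asked how well one fixed code can do
when the source alphabet is countably infinite and only the order of the
probabilities is known. His answer, the universal coding of integers (UCI), is
now a standard component of compression systems.

Fix an integer $D\geq2$. Throughout, $\log$ is the logarithm to base $D$ and
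$\ln$ is the natural logarithm. Let $\mathcal P$ be the set of distributions
$P$ on $\mathbb N=\{1,2,\ldots\}$ that are decreasing, meaning
$P(a)\geq P(a+1)$ for all $a$, and have finite entropy
$H(P)=-\sum_aP(a)\log P(a)$. Let $\mathcal C$ be a $D$-ary prefix code for
$\mathbb N$ with length function $L$, and put $A_P(L)=\sum_aP(a)L(a)$. The
\emph{minimum expansion factor} of $\mathcal C$ and its optimal value are
\[
 C_{\mathcal C}^*=C_L^*\triangleq\sup_{P\in\mathcal P}
 \frac{A_P(L)}{\max\{1,H(P)\}},\qquad
 C_D^*\triangleq\inf_{\mathcal C}C_{\mathcal C}^*.
\]
The code is a UCI if $C_{\mathcal C}^*<\infty$, and we call it \emph{optimal}
if $C_{\mathcal C}^*=C_D^*$. Following Elias, a UCI is \emph{asymptotically
optimal} if $A_P(L)/H(P)\to1$ uniformly as $H(P)\to\infty$.

Previous work on the optimal factor concerns $D=2$. The Elias $\gamma$ code
gives $C_2^*\leq3$. Yan and Lin~\cite{YL21,YL22} proved
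$2\leq C_2^*\leq2.5$. Yan and Han~\cite{YH25} changed finitely many codeword
lengths of the Elias $\delta$ code and obtained the $\nu$ code, for which
$C_\nu^*\leq2.0386$. The closest work is that of Yan, Han and
Zheng~\cite{YHZ26}. They proved that the distributions with one large mass and
a uniform tail are least favorable, and they characterized $C_2^*$ by a series
condition, the \emph{UCI inequality}. From it they computed $38$ certified
digits of
\begin{equation}\label{eq_value}
 C_2^*=2.000124757036101\cdots,
\end{equation}
and they showed how an optimal binary code can be constructed in theory once
$C_2^*$ is known. Related minimax problems for finite sources with ordered
probabilities were studied by Rissanen~\cite{R78} and Ryabko~\cite{R79}.

The value \eqref{eq_value} cannot be lowered, but three questions arise. First,
the $\nu$ code has a fast encoder, whereas the lengths supplied by the UCI
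inequality involve the ceilings of infinitely many real numbers that depend on
$C_2^*$. Approximating a real number does not in general determine its ceiling,
so it is not clear that any optimal code is computable. Second, the $\nu$ code
is asymptotically optimal, and the code supplied by the UCI inequality is not.
Third, one may ask for the optimum over a nonbinary alphabet. Our contributions
are as follows.
\begin{enumerate}
\item We characterize $C_D^*$ for every $D\geq2$ (Theorem~\ref{thm_value}).
The case $D=2$ is the result of~\cite{YHZ26}.
\item We prove that, for every $D\geq2$, there is a code with factor exactly
$C_D^*$ that is encoded and decoded in polynomial time, and that $C_D^*$ is
computable in polynomial time (Theorem~\ref{thm_main}).
\item We prove that asymptotically optimal codes achieve every factor above
$C_D^*$, and we give a necessary and sufficient condition for them to achieve
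$C_D^*$ itself (Theorem~\ref{thm_alt}).
\item We prove that $C_D^*=2+(\kappa+o(1))D^{-e^2}/\ln D$, and we find the
asymptotic number of codewords of each length in an optimal code
(Theorem~\ref{thm_large}).
\end{enumerate}
We do not decide whether the condition in item 3) holds. The algorithm in
item 2) depends on the answer, so item 2) is an existence theorem.

Section~\ref{sec_pre} collects the tools. Section~\ref{sec_value} characterizes
$C_D^*$. Section~\ref{sec_codes} treats asymptotically optimal codes and states
the main theorem, which is proved in Section~\ref{sec_proof}.
Section~\ref{sec_large} studies large alphabets and compares the results with
earlier ones. Section~\ref{sec_con} concludes.

\section{Preliminaries}\label{sec_pre}
This section fixes conventions and recalls the Elias codes and a transform of
length functions. Table~\ref{tab_not} lists the main notation.

\begin{table}[t]
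\centering
\caption{Main notation}\label{tab_not}
\begin{tabular}{c|l|c}
\hline\hline
Notation & Description & Definition\\
\hline\hline
$U_n$ & Uniform distribution on $\{1,\ldots,n\}$ & Section~\ref{sec_pre}\\
$\Kr(L)$, $S(n)$, $M_k$ & Kraft sum, partial sums and transform of $L$
 & Section~\ref{sec_pre}\\
$\varphi$, $g_m$, $\Lambda_m$ & Auxiliary functions & Eq.~\eqref{eq_g}\\
$P_{m,n}$ & Two-level distribution of entropy $1$ & Eq.~\eqref{eq_P}\\
$\hd$, $\bar l_m$ & The first $D-1$ lengths and their averages
 & Section~\ref{sec_value}\\
$G_m(n)$, $G(n)$ & Upper limits for $S(n)$ & Eq.~\eqref{eq_G}\\
$d_k$, $K_{\hd}(C)$ & Transform of $G$ and the associated series
 & Eq.~\eqref{eq_K}\\
$\sigma$ & Growth parameter of $d_k$ & Eq.~\eqref{eq_sigma}\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Length functions}
A prefix code with lengths $L$ exists if and only if
$\Kr(L)\triangleq\sum_aD^{-L(a)}\leq1$~\cite[Theorem~5.2.2]{EIT}. Put
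$S(n)\triangleq\sum_{a\leq n}L(a)$, so that
$A_P(L)=\sum_n\big(P(n)-P(n+1)\big)S(n)$. Sorting the lengths does not increase
any $S(n)$. It therefore suffices to study \emph{admissible} length functions,
that is, nondecreasing $L:\mathbb N\to\mathbb N$ with $\Kr(L)\leq1$. We write
$U_n$ for the uniform distribution on $\{1,\ldots,n\}$.

\subsection{The Elias codes}
Let $t=\lfloor\log a\rfloor$. The word $\gamma(a)$ consists of $t$ zeros
followed by the $D$-ary expansion of $a$. The word $\delta(a)$ consists of
$\gamma(t+1)$ followed by that expansion. These are $D$-ary versions of the
prefix codes in~\cite{Elias75}, and
\[
 |\gamma(a)|\leq2\log a+1,\qquad
 |\delta(a)|\leq\log a+2\log(1+\log a)+2.
\]
Since $aP(a)\leq1$, we have Wyner's inequality
$\sum_aP(a)\log a\leq H(P)$~\cite{Wyner72}. It gives $C_D^*\leq3$.

We say that a prefix code is \emph{of Elias type} if there is a word $w$ such
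that the codeword of $a$ is $w\,\delta(a)$ for all but finitely many $a$. Such
a code is encoded and decoded in time polynomial in $\log a$. It is
asymptotically optimal, because the inequalities of Wyner and Jensen give
$A_P(L)\leq H(P)+2\log(1+H(P))+O(1)$.

The only numerical result from earlier work that our proofs need is the
following.
\begin{theorem}[Yan and Han~\cite{YH25}]\label{thm_YH}
$C_2^*\leq2.0386$.
\end{theorem}

\subsection{A transform of length functions}
For a nondecreasing unbounded $L:\mathbb N\to\mathbb N$ and an integer
$k\geq0$, let
\[
 M_k=M_k(L)\triangleq\sum_a\max\{k-L(a),0\}.
\]
Then $n_k\triangleq M_{k+1}-M_k$ is the number of $a$ with $L(a)\leq k$, so the
sequence $(M_k)$ determines $L$. This transform is the device behind the binary
UCI inequality of~\cite{YHZ26}. We need it in the following form.

\begin{lemma}\label{lem_transform}
Let $G:\{0,1,\ldots\}\to\mathbb R$ satisfy $G(0)=0$, $G(n)\geq n$ and
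$G(n)/n\to\infty$. Put $d_k=\max_{n\geq0}\{kn-G(n)\}$.
\begin{enumerate}
\item $\Kr(L)=(D-1)^2\sum_{k\geq2}D^{-k-1}M_k$.
\item $S(n)\leq G(n)$ for all $n$ if and only if $M_k\geq\lceil d_k\rceil$ for
all $k$.
\item There is a nondecreasing unbounded $L:\mathbb N\to\mathbb N$ with
$M_k=\lceil d_k\rceil$ for all $k$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Sum the identity $D^{-l}=(D-1)^2\sum_{k>l}(k-l)D^{-k-1}$ over $l=L(a)$.

2) We have $kn-S(n)=\sum_{a\leq n}(k-L(a))\leq M_k$, with equality when
$k=L(n)$. Hence $S(n)=\max_k\{kn-M_k\}$, and the claim follows because $M_k$ is
an integer.

3) The sequence $\lceil d_k\rceil=\max_n\{kn-\lfloor G(n)\rfloor\}$ is convex
in $k$, vanishes at $k=0,1$, and grows faster than linearly. Its differences
$n_k$ are thus nondecreasing integers with $n_0=0$ and $n_k\to\infty$. Take
$L(a)=\min\{k:n_k\geq a\}$.
\end{proof}

\section{The Minimum Expansion Factor of the Optimal $D$-ary UCI}
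\label{sec_value}
In the binary case $U_1$ is the only uniform distribution with entropy below
$1$. In general there are $D-1$ of them, and each gives a family of
constraints.

\subsection{Least favorable distributions}
For $x\geq1$ and $1\leq m<D$, define, with $0^0=1$,
\begin{equation}\label{eq_g}
 \varphi(x)\triangleq\frac{(x-1)^{x-1}}{x^x},\qquad
 g_m(x)\triangleq m\Big(\frac Dm\Big)^x\varphi(x),\qquad
 \Lambda_m(x)\triangleq(\ln g_m)'(x)=\ln\Big[\frac Dm\Big(1-\frac1x\Big)\Big],
\end{equation}
the last for $x>1$. Since $(\ln\varphi)'(x)=\ln(1-1/x)$, the function $\varphi$
is decreasing and log-convex. Also $1/(ex)\leq\varphi(x)\leq1/x$. On
$[D/(D-m),\infty)$ the function $g_m$ increases from $D-m$ to infinity. For
real $n\geq D$, let $x_{m,n}$ be the point of this interval at which $g_m=n-m$.
Then $x_{m,n}\geq n/(n-m)$. For integers $n\geq D$, put
\begin{equation}\label{eq_P}
 \theta_{m,n}\triangleq\frac{n}{(n-m)x_{m,n}}\in(0,1],\qquad
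 P_{m,n}\triangleq(1-\theta_{m,n})U_m+\theta_{m,n}U_n.
\end{equation}
With $x=x_{m,n}$, this distribution is uniform on $\{1,\ldots,m\}$ and on
$\{m+1,\ldots,n\}$, and the second set has mass $1/x$. Therefore
\[
 xH(P_{m,n})=-\log\varphi(x)+(x-1)\log m+\log(n-m)=x,
\]
that is, $H(P_{m,n})=1$.

\begin{lemma}\label{lem_lfd}
Let $L$ be admissible. Then $C_L^*\leq C$ if and only if
\begin{equation}\label{eq_lfd}
 A_{U_n}(L)\leq C\log n\quad\text{and}\quad A_{P_{m,n}}(L)\leq C
 \qquad\text{for all }1\leq m<D\leq n.
\end{equation}
In that case $A_{U_m}(L)<C$ for all $m<D$.
\end{lemma}
\begin{proof}
Necessity is clear. Assume \eqref{eq_lfd} and write $\bar L_n=A_{U_n}(L)$. This
sequence is nondecreasing and unbounded. Taking $n$ large in the second
condition gives $\bar L_m<C$ for $m<D$.

The decreasing distributions on $\{1,\ldots,N\}$ form a simplex with vertices
$U_1,\ldots,U_N$. We show that the concave function $CH(P)-A_P(L)$ is
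nonnegative on the polytope cut out of this simplex by $A_P(L)\geq C$. It is
enough to check the vertices of the polytope, which are of two kinds.
\begin{enumerate}
\item The vertex is $U_n$ with $\bar L_n\geq C$. Then $n\geq D$, and the first
condition applies.
\item The vertex is $P=(1-\theta)U_m+\theta U_n$ with $\bar L_m<C<\bar L_n$ and
$A_P(L)=C$. Then $n>m$ and $n\geq D$, and we need $H(P)\geq1$. Along this edge
the entropy is concave and is largest at $\theta=1$, so it is nondecreasing in
$\theta$. If $m\geq D$, then $H(P)\geq\log m\geq1$. If $m<D$, the second
condition gives $\theta\geq\theta_{m,n}$, so $H(P)\geq H(P_{m,n})=1$.
\end{enumerate}
Thus $A_P(L)\leq C\max\{1,H(P)\}$ for every finitely supported
$P\in\mathcal P$. For general $P$, condition on $\{1,\ldots,N\}$ and let
$N\to\infty$. Both the entropy and the average length converge.
\end{proof}

\subsection{The $D$-ary UCI inequality}
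A \emph{head} is a nondecreasing vector $\hd=(l_1,\ldots,l_{D-1})$ of positive
integers. The head of $L$ is $(L(1),\ldots,L(D-1))$. Put
$\bar l_m=(l_1+\cdots+l_m)/m$. For $C>\bar l_{D-1}$ and $n\geq D$, define
\begin{equation}\label{eq_G}
\begin{aligned}
 G_0(n)&\triangleq Cn\log n,\\
 G_m(n)&\triangleq n\bar l_m+(C-\bar l_m)(n-m)x_{m,n}\qquad(1\leq m<D),\\
 G(n)&\triangleq\min_{0\leq m<D}G_m(n).
\end{aligned}
\end{equation}
For $0\leq n<D$, let $G(n)\triangleq l_1+\cdots+l_n$. We have $G(n)\geq Cn$ for
$n\geq D$, and $G$ satisfies the hypotheses of Lemma~\ref{lem_transform}.
Finally, let
\begin{equation}\label{eq_K}
 d_k=d_k(C)\triangleq\max_{n\geq0}\{kn-G(n)\},\qquad
 K_{\hd}(C)\triangleq(D-1)^2\sum_{k\geq2}D^{-k-1}\lceil d_k\rceil.
\end{equation}
Let $L_{\hd,C}$ be the length function with $M_k=\lceil d_k\rceil$ for all $k$.
Its Kraft sum is $K_{\hd}(C)$.

\begin{theorem}\label{thm_value}
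Let $D\geq2$. A $D$-ary prefix code with $C_{\mathcal C}^*\leq C$ exists if and
only if
\begin{equation}\label{eq_ineq}
 K_{\hd}(C)\leq1
\end{equation}
for one of the finitely many heads with $\bar l_{D-1}<C$. In that case
$L_{\hd,C}$ is the length function of such a code. Moreover, $C_D^*$ is the
least $C$ with this property.
\end{theorem}
\begin{proof}
For $1\leq m<D\leq n$ and $\theta=\theta_{m,n}$,
\begin{equation}\label{eq_mix}
 A_{P_{m,n}}(L)=(1-\theta)\frac{S(m)}m+\theta\frac{S(n)}n,\qquad
 C=(1-\theta)\bar l_m+\theta\frac{G_m(n)}n.
\end{equation}
Let $L$ be admissible with $C_L^*\leq C$, and let $\hd$ be its head. By
Lemma~\ref{lem_lfd} and \eqref{eq_mix}, $\bar l_{D-1}<C$ and $S\leq G$.
Lemma~\ref{lem_transform} then gives
\begin{equation}\label{eq_necessary}
 M_k(L)\geq\lceil d_k\rceil\ \text{ for all }k,\qquad
 K_{\hd}(C)\leq\Kr(L)\leq1.
\end{equation}
Conversely, if \eqref{eq_ineq} holds, then $L_{\hd,C}$ is admissible and
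satisfies $S\leq G$. By \eqref{eq_mix} it satisfies \eqref{eq_lfd}.

It remains to show that the infimum $C_D^*$ is attained. Take admissible $L_i$
with $C_{L_i}^*\to C_D^*$. For each $n$, testing with $U_n$ shows that $L_i(n)$
is bounded in $i$. A subsequence therefore converges pointwise to some $L$. By
Fatou's lemma, $L$ is admissible and $C_L^*\leq C_D^*$.
\end{proof}
For $D=2$ and $\hd=(1)$, Inequality~\eqref{eq_ineq} is the UCI inequality
of~\cite{YHZ26}, up to normalization.

\subsection{The behavior of $d_k$}
Write $d_k=\max\{h_k,\tilde d_k\}$, where $h_k$ and $\tilde d_k$ are the maxima
of $kn-G(n)$ over $n<D$ and over $n\geq D$. The integer $h_k$ does not depend
on $C$. Locally in $C$, the function $\tilde d_k$ is a maximum of finitely many
affine functions, so it is continuous. Each $G_m(n)$ has slope at least $n$ as
a function of $C$. Using the maximizing $n$ for $C'$, we obtain
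\begin{equation}\label{eq_mono}
 \tilde d_k(C)\geq\tilde d_k(C')+(C'-C)\max\{1,\tilde d_k(C')/k\}
 \qquad(C<C',\ k\geq1).
\end{equation}
In particular, $K_{\hd}$ is nonincreasing. Put
\begin{equation}\label{eq_sigma}
 \sigma_m\triangleq\frac{C-\bar l_m}{1-\log m},\qquad
 \sigma\triangleq\min_{1\leq m<D}\sigma_m,\qquad
 Y_m(x)\triangleq x+\frac1{\Lambda_m(x)}.
\end{equation}
As $x\to\infty$, we have $\Lambda_m(x)\to\ln(D/m)>0$ and $Y_m'(x)\to1$. For
large $y$, let $x_m^*(y)$ be the large solution of $Y_m(x)=y$, and let
\[
 N_m^*(y)\triangleq g_m(x_m^*(y)),\qquad
 \psi_m(y)\triangleq N_m^*(y)/\Lambda_m(x_m^*(y)).
\]

\begin{lemma}\label{lem_growth}
Fix $D$, a head $\hd$ and a compact interval $I\subset(\bar l_{D-1},\infty)$.
The following hold for all large $k$, uniformly in $C\in I$.
\begin{enumerate}
\item Let $1\leq m<D$, $y=(k-\bar l_m)/(C-\bar l_m)$ and $N^*=N_m^*(y)$. Then
$N^*=\Theta(D^{k/\sigma_m}/k)$ and
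\[
 \max_{n\geq D}\{kn-G_m(n)\}=(k-\bar l_m)m+(C-\bar l_m)\psi_m(y)+O(1/N^*).
\]
The maximum is attained with $n-m\in\{\lfloor N^*\rfloor,\lceil N^*\rceil\}$.
\item The largest of these $D-1$ maxima equals both $d_k$ and $\tilde d_k$, and
$d_k=\Theta(D^{k/\sigma}/k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) Put $N=n-m$ and $F(N)=Nx_{m,m+N}$. Then
\begin{equation}\label{eq_expand}
 kn-G_m(n)=(k-\bar l_m)m+(C-\bar l_m)\big(yN-F(N)\big).
\end{equation}
Treat $N$ as real and write $N=g_m(x)$. Then $F'(N)=Y_m(x)$ and
$F''(N)=Y_m'(x)/(N\Lambda_m(x))$. So $F''$ is positive and of order $1/N$ for
$N$ beyond a constant $N_0$. On $[N_0,\infty)$ the concave function $yN-F(N)$
is largest at $N^*$, where its value is $\psi_m(y)$. Since $x_m^*(y)=y-O(1)$,
both $N^*$ and $\psi_m(y)$ have order $(D/m)^y/y$, which is the order of
$D^{k/\sigma_m}/k$. The range $N\leq N_0$ gives only values $O(k)$. By Taylor's
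formula, moving from $N^*$ to a neighboring integer loses $O(1/N^*)$.

2) We have $h_k=O(k)$ and $\max_n\{kn-G_0(n)\}=O(D^{k/C})$. Both are negligible
because $\sigma\leq\sigma_1\leq C-1$.
\end{proof}

\begin{corollary}\label{cor_sigma}
$K_{\hd}(C)$ is finite if and only if $\sigma>1$. Also
$L_{\hd,C}(a)\sim\sigma\log a$ as $a\to\infty$. In particular $C_D^*>2$, and
the head of an optimal admissible length function satisfies $l_1=1$ and
$\bar l_m<C_D^*-1+\log m$ for all $m<D$.
\end{corollary}
\begin{proof}
The terms of $K_{\hd}(C)$ have order $D^{k/\sigma-k}/k$, which gives the first
claim. For $L_{\hd,C}$, the bounds $M_k/k\leq n_k\leq M_{k+1}$ give
$\log n_k\sim k/\sigma$, which gives the second. For an optimal length
function, \eqref{eq_necessary} forces $\sigma_m>1$ for all $m$. The case $m=1$
reads $l_1+1<C_D^*$, and $C_D^*\leq3$.
\end{proof}

\section{Efficient Codes with the Optimal Expansion Factor}\label{sec_codes}
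We first determine what asymptotically optimal codes can achieve. In the spirit
of the $\nu$ code, we combine a finite table with the tail of the $\delta$
code.

\begin{lemma}\label{lem_tail}
If $K_{\hd}(C)<1$, then some code of Elias type has $C_{\mathcal C}^*\leq C$.
\end{lemma}
\begin{proof}
Let $L=L_{\hd,C}$ and choose $s$ with $\Kr(L)+D^{-s}\leq1$. There is a
prefix-free set consisting of codewords of lengths $L(1),L(2),\ldots$ and one
further word $w$ of length $s$. By Corollary~\ref{cor_sigma},
$L(a)\sim\sigma\log a$ with $\sigma>1$. Hence $|w\,\delta(a)|\leq L(a)$ for all
$a$ beyond some $a_0$. Replace the codeword of each $a>a_0$ by $w\,\delta(a)$.
The result is a prefix code, and no length has increased.
\end{proof}

\begin{theorem}\label{thm_alt}
Let $D\geq2$. For every $C>C_D^*$, there is a code of Elias type, and hence an
asymptotically optimal code, with $C_{\mathcal C}^*\leq C$. At $C=C_D^*$,
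exactly one of the following holds.
\begin{enumerate}
\item[(A)] Some head has $K_{\hd}(C_D^*)<1$. Then a code of Elias type is
optimal. Moreover, for some integers $j$ and $1\leq m<D\leq n$,
\[
 C_D^*=\frac{j}{n\log n}\qquad\text{or}\qquad
 C_D^*=(1-\theta_{m,n})\bar l_m+\theta_{m,n}\frac jn.
\]
\item[(B)] The least value of $K_{\hd}(C_D^*)$ over all heads is $1$. Then the
optimal admissible length functions are the $L_{\hd,C_D^*}$ with
$K_{\hd}(C_D^*)=1$, and there is only one when $D=2$. No optimal code is
asymptotically optimal.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $\hd$ with $K_{\hd}(C_D^*)\leq1$. If $C>C_D^*$, then \eqref{eq_mono} and
Lemma~\ref{lem_growth} give $d_k(C_D^*)\geq d_k(C)+1$ for all large $k$. Thus
$K_{\hd}(C)<1$, and Lemma~\ref{lem_tail} applies.

In case (A), Lemma~\ref{lem_tail} applies at $C_D^*$. The series $K_{\hd}$
converges uniformly near $C_D^*$, since $\sigma>1$ there. If no
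$\tilde d_k(C_D^*)$ were an integer, each of its terms would be continuous at
$C_D^*$. Then $K_{\hd}(C)<1$ for some $C<C_D^*$, contrary to
Theorem~\ref{thm_value}. So some $G_m(n)$ with $0\leq m<D\leq n$ is an integer
$j$ at $C=C_D^*$. Solving for $C$ gives one of the two formulas.

In case (B), let $L$ be optimal and admissible, with head $\hd$. Then
\eqref{eq_necessary} holds with equality throughout, so $L=L_{\hd,C_D^*}$. For
$D=2$, Corollary~\ref{cor_sigma} gives $\hd=(1)$. The same corollary gives
$A_{U_n}(L)/H(U_n)\to\sigma>1$. This also rules out asymptotic optimality for
any code whose sorted lengths are $L$.
\end{proof}

We can now state the main theorem.

\begin{theorem}\label{thm_main}
Fix $D\geq2$.
\begin{enumerate}
\item The number $C_D^*$ can be computed to within $2^{-p}$ in time polynomial
in $p$.
\item There is a $D$-ary prefix code $\mathcal C$ with
$C_{\mathcal C}^*=C_D^*$ in which every integer $a$ is encoded, and its
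codeword is decoded, in time polynomial in $\log a$.
\end{enumerate}
\end{theorem}

\section{The Proof of Theorem~\ref{thm_main}}\label{sec_proof}
In case (A), part 2) follows from Theorem~\ref{thm_alt}. In case (B) the
optimal lengths are rigid, and we must find every $\lceil d_k\rceil$ exactly,
however close $d_k$ is to an integer. We recover these ceilings from the fact
that the Kraft sum equals $1$. For $D=2$, this also requires an arithmetic
lemma.

Fix a head $\hd$ with $K_{\hd}(C_D^*)\leq1$. Fix a compact interval $I$ with
rational endpoints that contains $C_D^*$ in its interior and on which
$\sigma>1$. Constants in this section may depend on $D$, $\hd$ and $I$. We use
the fact that $\exp$ and $\ln$ can be evaluated in polynomial
time~\cite{Brent76}.

\subsection{The computation of $C_D^*$}
\begin{lemma}\label{lem_eval}
For rational $C\in I$, the number $\tilde d_k(C)$ can be computed to within
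$2^{-p}$ in time polynomial in $k$, $p$ and the size of $C$. Moreover,
$|\tilde d_k(C)-\tilde d_k(C')|\leq D^{O(k)}|C-C'|$ on $I$.
\end{lemma}
\begin{proof}
We have $x_{m,D}=D/(D-m)$. For integers $n>D$, the point $x_{m,n}=O(\log n)$
solves $\ln g_m(x)=\ln(n-m)$, and the derivative $\Lambda_m$ is increasing with
$\Lambda_m(x_{m,D+1})>0$. Bisection therefore evaluates $G_m(n)$ in polynomial
time. For bounded $k$, only a bounded range of $n$ matters. For large $k$, we
use Lemma~\ref{lem_growth}. Since $Y_m'\to1$, bisection finds $x_m^*(y)$ to
$O(k)$ digits, which locates $N_m^*(y)$ to within $1$. It remains to evaluate
$kn-G_m(n)$ at a bounded number of nearby integers, for each $m$.

The maximizing $n$ is at most $D^{O(k)}$, and each $G_m(n)$ has slope
$O(n\log n)$ in $C$. This gives the Lipschitz bound.
\end{proof}

\begin{proof}[Proof of part 1) of Theorem~\ref{thm_main}]
Let $\eta=2^{-p}$. By Lemma~\ref{lem_growth}, there is $k_0=O(p)$ such that
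$d_{k_0}=\tilde d_{k_0}\geq k_0/\eta$ on $I$. By \eqref{eq_mono},
\begin{equation}\label{eq_drop}
 K_{\hd}(C+\eta)\leq K_{\hd}(C)-D^{-k_0-1}\qquad(C,\ C+\eta\in I).
\end{equation}
Since $\sigma>1$ on $I$, there is $k_1=O(p)$ such that the terms of $K_{\hd}$
with $k>k_1$ sum to at most $D^{-k_0-1}$ on $I$.

Let $C$ be rational with $C,C+2\eta\in I$. For $k\leq k_1$, compute a rational
$\hat d_k$ within $\eta/2$ of $\tilde d_k(C+\eta/2)$. By \eqref{eq_mono},
$\tilde d_k(C+\eta)\leq\hat d_k\leq\tilde d_k(C)$. Form
\[
 \hat K=(D-1)^2\sum_{k=2}^{k_1}D^{-k-1}\max\{h_k,\lceil\hat d_k\rceil\}.
\]
If $\hat K>1$, then $K_{\hd}(C)>1$, so $C<C_D^*$. If $\hat K\leq1$, then
$K_{\hd}(C+\eta)\leq1+D^{-k_0-1}$. By \eqref{eq_drop},
$K_{\hd}(C+2\eta)\leq1$, so $C_D^*\leq C+2\eta$. A binary search over the
multiples of $\eta$ in $I$ therefore locates $C_D^*$ to within $3\eta$ after
$O(p)$ tests.
\end{proof}

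\subsection{An arithmetic lemma for the binary alphabet}
From now on in this section, $d_k$ denotes $d_k(C_D^*)$. Let $\|x\|$ be the
distance from $x$ to the nearest integer. The next proof uses a small
polynomial with integer coefficients, a classical device in the work of
P\'olya and Pisot on sequences close to integers (see~\cite{Salem63}).

\begin{lemma}\label{lem_arith}
Let $D=2$. For every sufficiently large $k$, there is an integer $j\in[k,2k]$
with $\|d_{j+1}\|>2^{-j}$.
\end{lemma}
\begin{proof}
Here $\hd=(1)$. Put $c=C_2^*-1$ and $\beta=2^{1/c}$. Theorem~\ref{thm_YH} and
Corollary~\ref{cor_sigma} give $1.94<\beta<2$. Put $\rho=0.52$, so that
$\rho>1/\beta$. By Lemma~\ref{lem_growth},
\begin{equation}\label{eq_smooth}
 d_{j+1}=j+E_j+O(\rho^j),\qquad E_j\triangleq c\,\psi_1(j/c).
\end{equation}

\emph{Step 1: an integral formula for $E_j$.} Let $\xi=1/x_1^*(y)$ and
$\Lambda=\ln(2(1-\xi))$. The definitions give
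\[
 \frac1y=\frac{\xi}{1+\xi/\Lambda},\qquad
 2^{-y}\psi_1(y)=\frac{2^{-1/\Lambda}\,\xi\,(1-\xi)^{1/\xi-1}}{\Lambda}.
\]
Both right sides are holomorphic at $\xi=0$ and have a simple zero there. By
the inverse function theorem, $2^{-y}\psi_1(y)$ is a convergent power series in
$1/y$ with a simple zero at $1/y=0$. Thus, for some $R>0$ and all large $j$,
\[
 E_j=\beta^j\sum_{i\geq1}b_ij^{-i},\qquad b_1\neq0,\quad|b_i|\leq R^i,
\]
with real $b_i$. The function $V(z)=\sum_{i\geq1}b_iz^{i-1}/(i-1)!$ is entire,
is not identically zero, and satisfies $|V(z)|\leq Re^{Rz}$ for $z\geq0$.
Termwise integration gives
\begin{equation}\label{eq_laplace}
 E_j=\int_0^\infty(\beta e^{-z})^j\,V(z)\,dz\qquad\text{for all large }j.
\end{equation}

\emph{Step 2: the polynomial.} For $s>4$, let $f_s(t)=t^s(t-1)^2(t-2)^2$. On
$[0,1]$ we have $f_s(t)\leq4t^4(1-t)^2<0.1$. On $(1,2)$ the function $f_s$ is
strictly log-concave. Its maximum point $t_s$ there solves
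$s/t+2/(t-1)=2/(2-t)$ and is continuous and strictly increasing in $s$. For
$s=5$,
\[
 t_5=\frac53,\qquad f_5(t_5)=\frac{12500}{19683}\in(0.63,0.64),\qquad
 \rho^5(1+\rho)^2(2+\rho)^2<0.56.
\]
The zeros of $V$ are isolated. We can therefore fix a rational $s=u/v>4$ near
$5$, with $u,v\in\mathbb N$, such that $z_s\triangleq\ln(\beta/t_s)>0$ and
\[
 V(z_s)\neq0,\qquad 0.6<\mu\triangleq f_s(t_s)<1,\qquad
 \rho^s(1+\rho)^2(2+\rho)^2<0.6.
\]
For $r\in\mathbb N$, the polynomial $f_s(t)^{vr}=\sum_jq_jt^j$ has integer
coefficients. They vanish unless $ur\leq j\leq(u+4v)r$, and
\begin{equation}\label{eq_norm}
 \sum_j|q_j|\rho^j\leq0.6^{vr}.
\end{equation}
By \eqref{eq_laplace}, for large $r$,
\[
 J_r\triangleq\sum_jq_jE_j=\int_0^\infty f_s(\beta e^{-z})^{vr}\,V(z)\,dz.
\]
This integral converges absolutely for a fixed large $r_0$. The nonnegative
function $f_s(\beta e^{-z})$ has maximum $\mu$ at $z_s$ and is bounded away
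from $\mu$ outside any neighborhood of $z_s$. Choose a neighborhood on which
$V$ has constant sign and is bounded away from $0$. The part of $J_r$ outside
it is $O(\mu_1^{vr})$ for some $\mu_1<\mu$. The part inside it has absolute
value $(\mu+o(1))^{vr}$. Hence
\begin{equation}\label{eq_J}
 |J_r|=(\mu+o(1))^{vr}\qquad(r\to\infty).
\end{equation}

\emph{Step 3: the contradiction.} Suppose that $k$ is large and
$\|d_{j+1}\|\leq2^{-j}$ for all $j\in[k,2k]$. By \eqref{eq_smooth}, there are
integers $Z_j$ with $Z_j=E_j+O(\rho^j)$ for these $j$, where the implied
constant does not depend on $k$. Take $r=\lceil k/u\rceil$. Since $4v<u$, the
range $[ur,(u+4v)r]$ lies in $[k,2k]$. By \eqref{eq_norm}, the integer
$\sum_jq_jZ_j$ equals $J_r+O(0.6^{vr})$. By \eqref{eq_J} and $0.6<\mu<1$, its
absolute value lies strictly between $0$ and $1$, which is impossible.
\end{proof}

\subsection{The encoder and the decoder}
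\begin{proof}[Proof of part 2) of Theorem~\ref{thm_main}]
We may assume case (B). Then $L=L_{\hd,C_D^*}$ is optimal, with
$M_k=\lceil d_k\rceil$ and $\Kr(L)=1$. Define
\[
 T_k\triangleq\sum_{i\geq1}D^{-i}M_{k+i},\qquad
 \Phi_k\triangleq\sum_{i\geq1}D^{-i}d_{k+i}.
\]
By part 1) and Lemma~\ref{lem_eval}, $d_k$ can be computed to within $2^{-p}$
in time polynomial in $k$ and $p$. The same holds for $\Phi_k$, because its
$i$-th term is $O(D^{k-i(1-1/\sigma)})$. The definitions give
\begin{equation}\label{eq_T}
 0\leq T_k-\Phi_k<\frac1{D-1},\qquad M_k=DT_{k-1}-T_k.
\end{equation}
Since $\Kr(L)=1$, Lemma~\ref{lem_transform} gives
\begin{equation}\label{eq_coset}
 T_k=\frac{D^{k+1}}{(D-1)^2}-\sum_{i\leq k}D^{k-i}M_i
 \ \in\ \frac{D^{k+1}}{(D-1)^2}+\mathbb Z.
\end{equation}
We claim that $M_1,\ldots,M_k$ can be found exactly in time polynomial in $k$.
\begin{enumerate}
\item Let $D\geq3$. An approximation of $\Phi_i$ to within $1/5$ confines $T_i$
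to an interval of length at most $1/2+2/5<1$. Then \eqref{eq_coset} determines
$T_i$, and \eqref{eq_T} gives the $M_i$.
\item Let $D=2$. Each $T_i$ is an integer, so $T_i=\lceil\Phi_i\rceil$. We may
assume that $k$ is large. Since $d_{j+1}=2\Phi_j-\Phi_{j+1}$,
Lemma~\ref{lem_arith} gives an index $i\in[k,2k+1]$ with
$\|\Phi_i\|>2^{-2k}/3$. Compute $\Phi_k,\ldots,\Phi_{2k+1}$ to within
$2^{-2k}/10$. At least one of the resulting intervals contains no integer, and
this determines the corresponding $T_i$.

Now descend. By \eqref{eq_T}, $M_i\equiv T_i\pmod2$. An approximation of $d_i$
to within $1/4$ confines $M_i$ to an interval of length $3/2$, so its parity
determines it. Then $T_{i-1}=(T_i+M_i)/2$, and we repeat with $i-1$.
\end{enumerate}
This proves the claim.

Finally, assign the codewords in the canonical way~\cite{SK64}. Recall that
$n_k=M_{k+1}-M_k$ and $L(a)=\min\{k:n_k\geq a\}=O(\log a)$. With $k=L(a)$, the
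codeword of $a$ consists of the first $k$ digits in the $D$-ary expansion of
\[
 \sum_{b<a}D^{-L(b)}=\sum_{i=1}^{k-1}(n_i-n_{i-1})D^{-i}+(a-1-n_{k-1})D^{-k}.
\]
This is a prefix code because $L$ is admissible, and the claim shows that
encoding takes polynomial time. The codewords of length $k$ are
$n_k-n_{k-1}$ consecutive $k$-digit numbers, the first of which is determined
by $M_1,\ldots,M_k$. After reading $k$ digits, the decoder tests whether they
lie in this range. If they do, it recovers $a$ by a subtraction.
\end{proof}

\begin{remark}
The constants in these running times are large. For $D=2$, the series $K_{\hd}$
and $\Phi_k$ converge with ratio about $1-10^{-4}$. We make no claim about
practical speed.
\end{remark}

\section{Large Code Alphabets and Comparisons}\label{sec_large}
Corollary~\ref{cor_sigma} shows that the factor $2$ is never achieved. The next
theorem measures the gap. Since $e\varphi(j)-1/j=O(j^{-2})$, we may define
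\[
 \kappa\triangleq\exp\sum_{j\geq1}\Big(e\varphi(j)-\frac1j\Big)\approx8.35.
\]

\begin{theorem}\label{thm_large}
As $D\to\infty$,
\[
 C_D^*=2+\frac{\kappa+o(1)}{D^{e^2}\ln D}.
\]
For each fixed $j\geq1$, the number of codewords of length $j$ in any optimal
$D$-ary code is $(1+o(1))\,\varphi(j)D^j/(e\ln D)$.
\end{theorem}
\begin{proof}
Put $\lambda=\ln D$. Write a factor $C>2$ as $1+c$, and put $\varepsilon=c-1$
and $z=\lambda(1-1/c)$. Then $D^{j/c-j}=e^{-jz}$. Comparison with
$\sum_je^{-jz}/j=-\ln(1-e^{-z})$ gives
\begin{equation}\label{eq_W}
 W(z)\triangleq\sum_{j\geq1}e\varphi(j)e^{-jz}=\ln\frac\kappa z+o(1)
 \qquad(z\to0).
\end{equation}
By Lemma~\ref{lem_transform},
\begin{equation}\label{eq_kraft}
 \Kr(L)=(1-1/D)^2\sum_{j\geq1}D^{-j}M_{j+1}.
\end{equation}
All implied constants below are independent of $D$ and $j$.

\emph{Upper bound.} Fix $\kappa'>\kappa$ and choose $c$ so that
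$z=\kappa'D^{-e^2}$. Then $\varepsilon\sim z/\lambda$. Let $\hd$ consist of
$r=\lceil D/(e\lambda)\rceil$ ones followed by twos. Since
$m(1-\log m)\leq D/(e\lambda)$ for all $m$,
\begin{equation}\label{eq_head}
 \bar l_m=\max\{1,2-r/m\}\leq1+\log m.
\end{equation}
Because $G(n)\geq Cn>2n$ for $n\geq D$, we have $d_2=r$.

Let $j\geq2$ and $y=j/c$. For large $D$ we have $y\geq3/2$. Consider
$1\leq m<D\leq n$, and put $x=x_{m,n}$ and $u=x-(x-1)\log m\in[1,x]$. Then
\[
 n-m=g_m(x)=D^u\varphi(x)\leq D^u\varphi(u).
\]
By \eqref{eq_head},
\[
 j+1-\bar l_m-(C-\bar l_m)x\leq j-cx+(x-1)\log m\leq j-cu.
\]
Substituting both bounds into \eqref{eq_expand} gives an estimate that does not
depend on $m$ or $n$:
\[
 (j+1)n-G_m(n)\leq jD+c\max_{1\leq u\leq y}D^u\varphi(u)(y-u).
\]
Since $\varphi$ is log-convex and $\varphi(1)=1$, we have
$\varphi(y-t)\leq\varphi(y)e^{bt}$ for $0\leq t\leq y-1$, where
$b=-\ln\varphi(y)/(y-1)=O(j^{-1}\ln j)$. The maximum above is thus at most
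\[
 D^y\varphi(y)\max_{t\geq0}te^{-(\lambda-b)t}
 =\frac{D^y\varphi(y)}{e(\lambda-b)}.
\]
On $[y,j]$ we have $|(\ln\varphi)'|\leq1/(y-1)$, and $j-y=\varepsilon y$. Hence
$\varphi(y)\leq e^{3\varepsilon}\varphi(j)$. The remaining contributions to
$d_{j+1}$ satisfy $h_{j+1}\leq jD$ and
$(j+1)n-G_0(n)\leq\frac2{e\lambda}D^{(j+1)/2}$. Altogether,
\[
 \lceil d_{j+1}\rceil\leq\frac{\varphi(j)D^{j/c}}{e\lambda}
 \Big(1+O(\varepsilon)+O\Big(\frac{\ln j}{j\lambda}\Big)\Big)
 +jD+D^{(j+1)/2}+1.
\]
Multiply by $e^2\lambda D^{-j}$ and sum over $j\geq2$. The series
$\sum_j\varphi(j)j^{-1}\ln j$ converges, and the last three terms contribute
$O(\lambda D^{-1/2})$. The term $j=1$ is $e^2\lambda r/D=e+o(1)$. By
\eqref{eq_W} and \eqref{eq_kraft},
\[
 e^2\lambda K_{\hd}(C)\leq(1+O(\varepsilon))W(z)+o(1)
 =e^2\lambda+\ln\frac{\kappa}{\kappa'}+o(1).
\]
Thus $K_{\hd}(C)<1$ for large $D$. By Theorem~\ref{thm_value},
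$C_D^*-2\leq(\kappa'+o(1))D^{-e^2}/\lambda$.

\emph{Lower bound.} Now let $C=C_D^*$, and let $L$ be optimal and admissible,
with head $\hd$. The upper bound gives $\varepsilon\lambda\to0$ and $z\to0$.
Take $m=\lfloor D/e\rfloor$. Corollary~\ref{cor_sigma} gives
$\bar l_m<2+\varepsilon-1/\lambda$, so
\begin{equation}\label{eq_low1}
 M_2\geq m(2-\bar l_m)\geq(1-o(1))\frac{D}{e\lambda}.
\end{equation}
For $j\geq2$, put $y=j/c$, $x_0=y-1/\lambda$ and $N=\lfloor g_1(x_0)\rfloor$.
For large $D$ we have $x_0\geq3/2$ and $N\geq D$, and $x_{1,N+1}\leq x_0$.
Since $l_1=1$, Equations \eqref{eq_necessary} and \eqref{eq_expand} give
\begin{equation}\label{eq_low2}
 M_{j+1}\geq j+cN(y-x_{1,N+1})\geq j+\frac N\lambda
 \geq\frac{g_1(x_0)}\lambda\geq\frac{\varphi(j)D^{j/c}}{e\lambda}.
\end{equation}
Inserting \eqref{eq_low1} and \eqref{eq_low2} into \eqref{eq_kraft} and using
$\Kr(L)\leq1$, we obtain $W(z)\leq e^2\lambda+o(1)$. By \eqref{eq_W},
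$z\geq(\kappa-o(1))D^{-e^2}$. As $\varepsilon\geq z/\lambda$, the formula for
$C_D^*$ follows.

\emph{Number of codewords.} We now know that $W(z)=e^2\lambda+o(1)$. Consider
the differences $e^2\lambda D^{-j}M_{j+1}-e\varphi(j)e^{-jz}$. By
\eqref{eq_low2} they are nonnegative for $j\geq2$, and by \eqref{eq_low1} the
first is at least $-o(1)$. By \eqref{eq_kraft} their sum is at most $o(1)$.
Each of them therefore tends to $0$, that is,
$M_{j+1}\sim\varphi(j)D^j/(e\lambda)$ for fixed $j$. The number of codewords of
length $j$ is $M_{j+1}-2M_j+M_{j-1}\sim M_{j+1}$.
\end{proof}

We close this section with two comparisons. For the binary alphabet, the $\nu$
code is efficient and asymptotically optimal, and its factor exceeds
$2.0239$~\cite{YH25}. By \eqref{eq_value} and Theorem~\ref{thm_alt}, a code
with the same two properties has factor below $2.00012476$. By
Theorem~\ref{thm_main}, the exact optimum of~\cite{YHZ26} is reached without
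giving up polynomial time.

For large alphabets, the optimal codes look different from the binary ones. An
optimal binary code has a single codeword of length $1$, whereas an optimal
$D$-ary code has about $D/(e\ln D)$ of them. These are forced by the
distributions $P_{m,n}$ with $m$ near $D/e$, which have no binary counterpart.

\section{Conclusions}\label{sec_con}
We have characterized the optimal minimum expansion factor $C_D^*$ for every
code alphabet and found its asymptotic behavior. We have shown that $C_D^*$ is
attained by a code with polynomial-time encoding and decoding, and that it is
the infimum over asymptotically optimal codes. Two questions remain.
\begin{enumerate}
\item Does case (A) of Theorem~\ref{thm_alt} hold? Equivalently, can one code
be both optimal and asymptotically optimal? A positive answer would also
express $C_D^*$ through a single pair $(m,n)$. We expect (A) to hold, but we
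have not proved it for any $D$. Case (B) would restrict the fractional parts of
the exponentially growing sequence $\Phi_k$ at every index, which resembles
Mahler's problem on the powers of $3/2$~\cite{Mahler68}.
\item Can an optimal head be written down for every $D$, so that no search over
heads is needed in Theorem~\ref{thm_value}?
\end{enumerate}

\end{document}
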